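# Sharp regret bounds and exact equilibria for linear-quadratic mean field Stackelberg games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Xu, Zhang and Liang studied a linear-quadratic game with one leader and $N$ cooperating followers. Assuming that a forward–backward system is solvable, they showed that the mean field strategies form an open-loop $(\varepsilon_1,\varepsilon_2)$-Stackelberg equilibrium with $\varepsilon_1,\varepsilon_2=O(N^{-1/2})$. We remove the assumption, prove that $\varepsilon_2=0$ for every $N$, and compute $\varepsilon_1$ exactly. We also find the exact equilibrium for every pattern of mutual observation among the followers. For a much larger class of games, with heterogeneous followers, random coefficients and controlled diffusions, we prove $\varepsilon_1=O(N^{-1})$ and $\varepsilon_2=O(N^{-2})$. Both exponents are optimal.

## 1. Introduction

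A leader announces a control, and $N$ followers then cooperate to minimize their average cost. Here $\varepsilon_1$ is the followers' loss relative to their centralized optimum, and $\varepsilon_2$ is what the leader could gain by announcing another control.

### Previous results

* Wang, Xu, Zhang and Liang [1, Theorem 3.4] prove $\varepsilon_1,\varepsilon_2=O(N^{-1/2})$ for constant coefficients and additive noise. They assume that an $8n$-dimensional forward–backward SDE is solvable (their assumption (A3)).
* Wang, Zhang and Zhang [2] extend the construction to multiplicative noise and indefinite weights. Chen and Shi [3] construct approximate equilibria for non-cooperative followers on networks, under Riccati solvability conditions.
* Cong, Shi and Wang [4] find exact decentralized equilibria for finite $N$. Their dynamics are uncoupled, and each player observes only its own noise.
* For teams **without a leader**, an $O(1/N)$ loss per agent is known: see Arabneydi and Mahajan [5], and Huang and Yang [6], who allow controlled diffusions. Jackson and Lacker [7] give sharp bounds on the gap between distributed and full-information convex control.
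* For two-player and multilevel Stackelberg games, solvability has been obtained by convexity and monotonicity arguments [8, 9].

### What is new

| | Solvability assumed | $\varepsilon_1$ | $\varepsilon_2$ |
|---|---|---|---|
| [1, Theorem 3.4] | yes | $O(N^{-1/2})$ | $O(N^{-1/2})$ |
| Same model and strategies, this paper | no | exact formula, $O(N^{-1})$ | $0$ |
| General model, this paper | no | $O(N^{-1})$, sharp | $O(N^{-2})$, sharp |

To my knowledge, the following results are new.

1. The leader's regret is $O(N^{-2})$ in the general model, and this is sharp.
2. With additive individual noise, the leader's mean field control is exactly optimal for every $N$. This holds with fully coupled dynamics, however much additional information the followers have.
3. In the model of [1], the equilibrium and the followers' loss are explicit for every observation pattern. Outside a degenerate case, $\mathfrak m$ missing observation links cost an amount of order $\mathfrak m/N^3$.

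The $O(1/N)$ bound for the followers extends the rate of [5, 6] to our setting. The removal of (A3) uses an energy identity of the kind found in [9]. We also use the mean/deviation splitting of [5] and Hoeffding's decomposition [10]. The main new tool is the operator calculus of Section 3.

The paper concerns open-loop equilibria. The feedback statement of [1] is discussed in Section 6.

## 2. Setting and results

### 2.1 The general model

Let the initial states $\xi_0,\dots,\xi_N$ and the $d$-dimensional Brownian motions $W_0,\dots,W_N$ be independent. For $S\subset\{1,\dots,N\}$, let $\mathbb F^S$ be the augmented filtration generated by $(\xi_j,W_j)$, $j\in S\cup\{0\}$, and put $E_S=\mathbb E[\,\cdot\mid\mathcal F^S_T]$. We write $\mathbb F^0,E_0$ for $S=\emptyset$, and $\mathbb F^i,E_i$ for $S=\{i\}$. The full filtration is $\mathbb F$.

The leader's control is $v$, and the followers' controls are $u=(u_1,\dots,u_N)$. The decentralized and centralized control spaces are
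$$\mathcal V_d=L^2_{\mathbb F^0},\qquad \mathcal V_c=L^2_{\mathbb F},\qquad \mathcal U_d=\prod_{i=1}^N L^2_{\mathbb F^i},\qquad \mathcal U_c=(L^2_{\mathbb F})^N .$$
Their norms are $\|v\|^2=\mathbb E\int_0^T|v|^2dt$ and $\|u\|^2=\frac1N\sum_i\|u_i\|^2$. An *information space* is a closed subspace $\mathcal U$ with $\mathcal U_d\subset\mathcal U\subset\mathcal U_c$.

Write $h^{(N)}=\frac1N\sum_{i=1}^Nh_i$, and for $i\ge1$ set
$$\theta_0=(x_0,v,x^{(N)},u^{(N)}),\qquad \theta_i=(x_i,u_i,\theta_0),$$
$$\vartheta_0=(x_0(T),x^{(N)}(T)),\qquad \vartheta_i=(x_i(T),\vartheta_0).$$
For $0\le i\le N$, with $\sigma_0=0$, the states and costs are
$$dx_i=b_i(\theta_i)\,dt+\rho_i(\theta_i)\,dW_0+\sigma_i(\theta_i)\,dW_i,\qquad x_i(0)=\xi_i, \tag{1}$$
$$J_i(v,u)=\mathbb E\Big[\int_0^Tf_i(\theta_i)\,dt+g_i(\vartheta_i)\Big].$$
The followers minimize $J=\frac1N\sum_{i\ge1}J_i$. We assume the following, for some constant $K$.

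**(H1)** The maps $b_i,\rho_i,\sigma_i$ are affine, and $f_i,g_i$ are polynomials of degree at most two. Their coefficients are bounded by $K$ and $\mathbb F^i$-progressive ($\mathcal F^i_T$-measurable for $g_i$). Also $\mathbb E|\xi_i|^2\le K$.

**(H2)** All $g_i$ are convex, and $f_0-|v|^2/K$ is convex. For $i\ge1$, the function $f_i-|u_i|^2/K$ is convex in the variables other than $v$.

Throughout, $C$ denotes a constant depending only on $K$, $T$ and the dimensions.

The **mean field game** has the same equations and costs, with states $\bar x_i$ and with $\theta$ replaced by
$$\bar\theta_0=(\bar x_0,v,E_0\bar x^{(N)},E_0u^{(N)}),\qquad \bar\theta_i=(\bar x_i,u_i,E_0\bar\theta_0).$$
The terminal variables are changed in the same way. Its costs are denoted by $\bar J$ and $\bar J_0$. Define
$$\bar r(v)=\operatorname*{argmin}_{u\in\mathcal U_d}\bar J(v,u),\qquad v^*=\operatorname*{argmin}_{v\in\mathcal V_d}\bar J_0(v,\bar r(v)),\qquad u^*=\bar r(v^*).$$
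For identical followers, uniqueness makes $\bar r(v)$ symmetric, so these are the usual conditional McKean–Vlasov strategies.

The exact response in an information space $\mathcal U$ is
$$r_{\mathcal U}(v)=\operatorname*{argmin}_{u\in\mathcal U}J(v,u).$$
For any response map $r$, define
$$\varepsilon_1(r,v)=J(v,r(v))-\inf_{u\in\mathcal U_c}J(v,u),$$
$$\varepsilon_2(r)=J_0(v^*,r(v^*))-\inf_{v\in\mathcal V_d}J_0(v,r(v)).$$
The quantities estimated in the proof of [1, Theorem 3.4] are $\varepsilon_1(\bar r,v^*)$ and $\varepsilon_2(\bar r)$.

**Theorem 1.** Assume (H1) and (H2). All the minimizers above exist and are unique, and $\|v^*\|\le C$. Let $r$ be $\bar r$ or any $r_{\mathcal U}$. The following hold for every $N\ge1$.

**(a)** For $v\in\mathcal V_d$,
$$\varepsilon_1(\bar r,v)\le \frac{C(1+\|v\|^2)}{N},\qquad J(v,\bar r(v))-\min_{\mathcal U_d}J(v,\cdot)\le\frac{C(1+\|v\|^2)}{N^2}.$$

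**(b)** The function $J_0(v,r(v))$ has a unique minimizer $v^N$ on $\mathcal V_d$, and
$$\varepsilon_2(r)\le \frac C{N^2},\qquad \|v^N-v^*\|\le \frac CN,\qquad |J_0(v^*,r(v^*))-\bar J_0(v^*,u^*)|\le \frac CN .$$
If $r=r_{\mathcal U}$ and the leader may deviate in $\mathcal V_c$, it gains at most $C/N$.

**(c)** Suppose that all coefficients are adapted to $\mathbb F^0$ and that no $\sigma_i$ depends on $\theta_i$. Then $v^N=v^*$ and $\varepsilon_2(r)=0$.

**(d)** The four regret exponents in (a) and (b) cannot be improved.

### 2.2 The basic model

The model of [1], which we call the *basic model*, has constant coefficients:
$$dx_0=(A_0x_0+B_0v+G_0x^{(N)})dt+D_0dW_0,$$
$$dx_i=(Ax_i+Bu_i+Gx^{(N)}+Fx_0+B_1v)dt+DdW_i .$$
With $|x|_Q^2=x^\top Qx$, its costs are
$$f_0=|x_0-\Gamma_0x^{(N)}|_{Q_0}^2+|v|_{R_0}^2,\qquad g_0=|x_0-\bar\Gamma_0x^{(N)}|^2_{H_0},$$
$$f_i=|x_i-\Gamma x^{(N)}-\Gamma_1x_0|_Q^2+|u_i|_R^2+2u_i^\top Lv+|v|^2_{R_1},$$
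$$g_i=|x_i-\bar\Gamma x^{(N)}-\bar\Gamma_1x_0|^2_H .$$
Here $Q,H,Q_0,H_0\ge0$ and $R,R_0>0$. For $i\ge1$, the initial state $\xi_i\in\mathbb R^n$ has mean $\bar\xi$ and covariance $\Sigma_i$. Second moments are uniformly bounded. These are assumptions (A1) and (A2) of [1]. They imply (H1), (H2) and the hypothesis of Theorem 1(c).

Let $\operatorname{Ric}(A,S,Q,H)$ denote the solution of
$$\dot X+A^\top X+XA-XSX+Q=0,\qquad X(T)=H.$$
For continuous coefficients with $S,Q,H\ge0$, it exists uniquely on $[0,T]$ and is nonnegative [11, Chapter 6].

For $z=(z_1,z_2)\in\mathbb R^{2n}$, define symmetric matrices $\mathbf Q,\mathbf Q_0$ by
$$|z|^2_{\mathbf Q}=|(I-\Gamma)z_2-\Gamma_1z_1|_Q^2,\qquad |z|^2_{\mathbf Q_0}=|z_1-\Gamma_0z_2|^2_{Q_0}.$$
Define $\mathbf H,\mathbf H_0$ in the same way from the terminal weights. Put
$$\mathbf A=\begin{pmatrix}A_0&G_0\\F&A+G\end{pmatrix},\quad \mathbf B=\begin{pmatrix}0\\B\end{pmatrix},\quad \mathbf B_0=\begin{pmatrix}B_0\\B_1-BR^{-1}L\end{pmatrix},\quad \mathbf D_0=\begin{pmatrix}D_0\\0\end{pmatrix},$$
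$$\mathbf S=\mathbf BR^{-1}\mathbf B^\top,\qquad \mathbf S_0=\mathbf B_0R_0^{-1}\mathbf B_0^\top,$$
$$\Pi=\operatorname{Ric}(A,BR^{-1}B^\top,Q,H),\qquad \mathbf\Pi=\operatorname{Ric}(\mathbf A,\mathbf S,\mathbf Q,\mathbf H).$$
Let $k=R^{-1}B^\top\Pi$ and $\hat{\mathbf A}=\mathbf A-\mathbf S\mathbf\Pi$. Let $\bar\Pi$ be the lower right block of $\mathbf\Pi$.

In this notation, assumption (A3) of [1] is the solvability of
$$\begin{aligned}dX&=(\mathcal AX-\mathcal BY)dt+\tbinom{\mathbf D_0}{0}dW_0,&X(0)&=(\xi_0,\bar\xi,0,0),\\ dY&=(\mathcal QX-\mathcal A^\top Y)dt+Z\,dW_0,&Y(T)&=\mathcal HX(T),\end{aligned}\tag{2}$$
where $\mathcal H=\operatorname{diag}(\mathbf H_0,0)$ and
$$\mathcal A=\begin{pmatrix}\hat{\mathbf A}&-\mathbf S_0\mathbf\Pi\\0&\hat{\mathbf A}\end{pmatrix},\qquad \mathcal B=\begin{pmatrix}\mathbf S_0&\mathbf S\\\mathbf S&0\end{pmatrix},\qquad \mathcal Q=\begin{pmatrix}-\mathbf Q_0&0\\0&\mathbf\Pi\mathbf S_0\mathbf\Pi\end{pmatrix}.$$
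We correct evident misprints in [1], such as a missing transpose in one entry of $\mathcal A$ and an omitted leader-control term in one equation for $\bar x_i$.

To express the followers' loss, we use the following linear maps, with $(z,y)\in\mathbb R^{2n}\times\mathbb R^n$:
$$A_\sharp(z,y)=(\hat{\mathbf A}z,\;Ay+Fz_1+Gz_2),\qquad C_\sharp(z,y)=R^{-1}\mathbf B^\top\mathbf\Pi z+k(y-z_2),$$
$$I_\sharp x=(0,x,0),\qquad B_\sharp=I_\sharp B .$$
For $\mu\in[0,1]$, set
$$\Theta_\mu=\operatorname{Ric}\big(A_\sharp+\mu B_\sharp C_\sharp,\ (1-\mu)B_\sharp R^{-1}B_\sharp^\top,\ \mu C_\sharp^\top RC_\sharp,\ 0\big),$$
$$\kappa_j(\mu)=\operatorname{tr}\big(I_\sharp^\top\Theta_\mu(0)I_\sharp\Sigma_j\big)+\int_0^T\operatorname{tr}\big(D^\top I_\sharp^\top\Theta_\mu I_\sharp D\big)dt .$$

An *observation pattern* is a family $O=(O_1,\dots,O_N)$ with $i\in O_i\subset\{1,\dots,N\}$. Follower $i$ sees the initial states and noises of the leader and of the followers in $O_i$. Put
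$$\mathcal U_O=\prod_iL^2_{\mathbb F^{O_i}},\qquad r_O=r_{\mathcal U_O},\qquad \mu_j=\tfrac1N\#\{i:j\notin O_i\}.$$

**Theorem 2.** In the basic model, the following hold for every $T$ and $N$.

**(a)** System (2) has a unique square-integrable adapted solution. The indefinite Riccati equation
$$\dot{\mathcal P}+\mathcal P\mathcal A+\mathcal A^\top\mathcal P-\mathcal P\mathcal B\mathcal P-\mathcal Q=0,\qquad \mathcal P(T)=\mathcal H \tag{3}$$
has a solution on $[0,T]$. The strategies of [1, Theorem 3.4] are $(v^*,u^*)$.

**(b)** For every $v\in\mathcal V_d$ and every pattern $O$,
$$\varepsilon_1(\bar r,v)=\frac1{N^2}\sum_{j=1}^N\kappa_j(1),\qquad \varepsilon_1(r_O,v)=\frac1{N^2}\sum_{j=1}^N\kappa_j(\mu_j).$$
The response $r_O$ is given explicitly by (13) below.

**(c)** For $\mu\in[0,1]$,
$$C^{-1}\mu\,\kappa_j(1)\le\kappa_j(\mu)\le C\mu\,\kappa_j(1),\qquad \kappa_j(1)\le C.$$
If
$$B^\top(\bar\Pi(t)-\Pi(t))D\ne0\quad\text{for some }t, \tag{4}$$
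then $\kappa_j(1)$ is bounded below by a positive constant independent of $j$ and $N$.

For example, (4) holds at $t=T$ if $B^\top[(I-\bar\Gamma)^\top H(I-\bar\Gamma)-H]D\neq0$.

**Corollary 3.** In the basic model:

1. The strategies of [1] satisfy $\varepsilon_1\le C/N$ and $\varepsilon_2=0$.
2. For every pattern $O$, the pair $(v^*,r_O(v^*))$ is the unique exact Stackelberg equilibrium on $\mathcal V_d\times\mathcal U_O$.
3. The least $\varepsilon_1$ achievable by decentralized followers is $N^{-2}\sum_j\kappa_j(1-1/N)$. It is achieved together with $\varepsilon_2=0$.
4. Let $\mathfrak m=\#\{(i,j):j\notin O_i\}$. Under (4), $\varepsilon_1(r_O,v)$ lies between two positive constant multiples of $\mathfrak m/N^3$. Thus a loss $o(1/N)$ is possible if and only if $\mathfrak m=o(N^2)$.

This follows at once from Theorems 1(c) and 2, since $\sum_j\mu_j=\mathfrak m/N$.

## 3. An operator calculus

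We use two standard consequences of independence. The second is checked on simple integrands and extended by the Itô isometry.

**(F1)** $E_SE_{S'}=E_{S\cap S'}$. Applied at each time, $E_S$ is the orthogonal projection of $L^2_{\mathbb F}$ onto $L^2_{\mathbb F^S}$.

**(F2)** $E_S$ commutes with time integration, with multiplication by bounded $\mathbb F^S$-progressive coefficients, and with $\int\cdot\,dW_j$ for $j\in S\cup\{0\}$. It annihilates $\int\cdot\,dW_j$ for the other $j$.

By (F1), the operators $E_0$ and $\Delta_j:=E_j-E_0$, $1\le j\le N$, are mutually orthogonal projections.

Each Hilbert space below carries an orthogonal projection $P$ onto its decentralized part.

* On $\mathbb R$, take $P=I$.
* On a *leader space*, meaning $L^2_{\mathbb F}$ or $L^2(\mathcal F_T)$, take $P=E_0$.
* On a *follower space*, meaning $N$-tuples of such elements with squared norm $\frac1N\sum_i\|h_i\|^2$, take $(Ph)_i=E_ih_i$.

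Direct sums and closed $P$-invariant subspaces inherit $P$. Every information space is $P$-invariant, since $P\mathcal U\subset\mathcal U_d\subset\mathcal U$. On each space put
$$\Lambda=N^{-1/2}P+(I-P).$$

**Definition.** For bounded operators between two such spaces, write $\mathsf X\sim\bar{\mathsf X}$ if
$$\bar{\mathsf X}P=P\bar{\mathsf X},\qquad\|\bar{\mathsf X}\|\le C,\qquad \mathsf X-\bar{\mathsf X}=\Lambda \mathsf Z\Lambda\quad\text{with }\|\mathsf Z\|\le C .$$

Thus the error gains a factor $N^{-1/2}$ on a decentralized input, and a second such factor when tested against a decentralized vector. An operator of norm at most $C$ that commutes with $P$ satisfies $\mathsf X\sim\mathsf X$.

**Lemma 4.** The relation $\sim$ is preserved by sums, adjoints, products, formation of block operators, and compression to closed $P$-invariant subspaces. If $\mathsf X\sim\bar{\mathsf X}$ and both have inverses of norm at most $C$, then $\mathsf X^{-1}\sim\bar{\mathsf X}^{-1}$.

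*Proof.* Sums and adjoints are immediate. Barred operators commute with $\Lambda$, and $\|\Lambda\|\le1$. For products,
$$\mathsf X\mathsf Y-\bar{\mathsf X}\bar{\mathsf Y}=\Lambda\big(\bar{\mathsf X}\mathsf Z_Y+\mathsf Z_X\bar{\mathsf Y}+\mathsf Z_X\Lambda^2\mathsf Z_Y\big)\Lambda .$$
Blocks and compressions are obtained by composing with inclusions and their adjoints, which commute with $P$. Finally, two applications of the resolvent identity give
$$\mathsf X^{-1}-\bar{\mathsf X}^{-1}=\Lambda\,\bar{\mathsf X}^{-1}\big(-\mathsf Z+\mathsf Z\Lambda\mathsf X^{-1}\Lambda \mathsf Z\big)\bar{\mathsf X}^{-1}\Lambda .\qquad\square$$

We will apply these rules a number of times that does not depend on $N$.

**Lemma 5.** The averaging map $\mathsf Mh=h^{(N)}$, from a follower space to a leader space, satisfies $\mathsf M\sim E_0\mathsf M$.

*Proof.* By (F1), $E_0\mathsf MP=E_0\mathsf M=PE_0\mathsf M$. Let $\mathsf D=(I-E_0)\mathsf M$. Then $\|\mathsf D\|\le1$ and $P\mathsf D=0$. By orthogonality,
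$$\|\mathsf DPh\|^2=\Big\|\frac1N\sum_i\Delta_ih_i\Big\|^2=\frac1{N^2}\sum_i\|\Delta_ih_i\|^2\le\frac{\|h\|^2}N .$$
Hence $\Lambda^{-1}\mathsf D\Lambda^{-1}=\sqrt N\,\mathsf DP+\mathsf D(I-P)$ has norm at most $2$. $\square$

Taking adjoints, the map $h\mapsto(h,\dots,h)$ is related by $\sim$ to $h\mapsto(E_0h,\dots,E_0h)$.

**Lemma 6.** There are self-adjoint operators $\mathsf J\sim\bar{\mathsf J}$ and $\mathsf J_0\sim\bar{\mathsf J}_0$ on $\mathbb R\oplus\mathcal V_c\oplus\mathcal U_c$ whose quadratic forms at $(1,v,u)$ are $J,\bar J,J_0,\bar J_0$, respectively.

*Proof.* We first make the problem homogeneous. Adjoin a scalar coordinate $s$ to $\theta_0$ and $\vartheta_0$, and replace $\xi_i$ by $s\xi_i$. Multiply lower-order terms by powers of $s$, so that $b_i,\rho_i,\sigma_i$ become linear and $f_i,g_i$ become quadratic forms. The original problem is the case $s=1$. Write $w=(s,v,u)$.

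The map $\mathsf C:(w,x)\mapsto\theta=(\theta_0,\dots,\theta_N)$ is built from coordinate maps, $\mathsf M$ and $\mathsf M^*$. Replacing $\mathsf M$ by $E_0\mathsf M$ gives the map $\bar{\mathsf C}$ that defines $\bar\theta$. By Lemmas 4 and 5, $\mathsf C\sim\bar{\mathsf C}$.

Define
$$(\mathsf I\theta)_i(t)=\int_0^tb_i(\theta_i)\,d\tau+\int_0^t\rho_i(\theta_i)\,dW_0+\int_0^t\sigma_i(\theta_i)\,dW_i .$$
The maps $\mathsf I$, $\theta\mapsto(\mathsf I\theta)(T)$ and $s\mapsto s\xi$ have norm at most $C$. They commute with $P$ by (H1) and (F2).

Equation (1) reads $x=s\xi+\mathsf I\mathsf C(w,x)$. Therefore the two state equations have the form
$$x=\mathsf Kx+\mathsf Lw,\qquad \bar x=\bar{\mathsf K}\bar x+\bar{\mathsf L}w,\qquad \mathsf K\sim\bar{\mathsf K},\quad\mathsf L\sim\bar{\mathsf L}.$$

Let $|h(t)|_*^2=\mathbb E|h_0(t)|^2+\frac1N\sum_{i\ge1}\mathbb E|h_i(t)|^2$. The Cauchy–Schwarz inequality and the Itô isometry give
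$$|\mathsf Kh(t)|_*^2\le C\int_0^t|h(\tau)|_*^2\,d\tau .$$
Iterating, $\|\mathsf K^\ell\|^2\le(CT)^\ell/\ell!$, so $\|(I-\mathsf K)^{-1}\|\le C$. The same holds for $\bar{\mathsf K}$.

By Lemma 4, the solution map $w\mapsto x$ is related by $\sim$ to $w\mapsto\bar x$. The same follows for $w\mapsto\theta$, for $w\mapsto x(T)=s\xi+(\mathsf I\theta)(T)$, and for $w\mapsto\vartheta$.

Each cost is a quadratic form in $(\theta,\vartheta)$ given by a bounded multiplication operator. This operator commutes with $P$ by (H1). A last application of Lemma 4 completes the proof. $\square$

**Lemma 7.** Let $\mathsf X\sim\bar{\mathsf X}$ be self-adjoint on $\mathcal Y\oplus\mathcal Z$, with quadratic forms $q,\bar q$. Suppose that $\mathsf X_{22},\bar{\mathsf X}_{22}\ge I/K$. Then $q(y,\cdot)$ and $\bar q(y,\cdot)$ have unique minimizers $\mathsf Ry$ and $\bar{\mathsf R}y$, and $\mathsf R\sim\bar{\mathsf R}$.

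If $Py=y$, then $P\bar{\mathsf R}y=\bar{\mathsf R}y$ and
$$\|\mathsf Ry-\bar{\mathsf R}y\|^2+\big[q(y,\bar{\mathsf R}y)-q(y,\mathsf Ry)\big]\le C\|y\|^2/N .$$
If in addition $P=I$ on $\mathcal Z$, the bound improves to $C\|y\|^2/N^2$.

*Proof.* We have $\mathsf R=-\mathsf X_{22}^{-1}\mathsf X_{21}$, and likewise for $\bar{\mathsf R}$. Lemma 4 gives $\mathsf R\sim\bar{\mathsf R}$. In particular, $\bar{\mathsf R}$ commutes with $P$.

If $Py=y$, then $\delta:=(\mathsf R-\bar{\mathsf R})y=N^{-1/2}\Lambda \mathsf Zy$. The bracket equals $\langle\delta,\mathsf X_{22}\delta\rangle\le C\|\delta\|^2$. Finally $\|\Lambda\|\le1$, and $\Lambda=N^{-1/2}I$ on $\mathcal Z$ if $P=I$ there. $\square$

## 4. Proof of Theorem 1

**Part (a).** Apply Lemma 7 to $\mathsf J\sim\bar{\mathsf J}$, with $\mathcal Y=\mathbb R\oplus\mathcal V_c$ and $\mathcal Z=\mathcal U$. At $s=0$, $v=0$, both forms are at least $\|u\|^2/K$ by (H2). We obtain $\mathsf R_{\mathcal U}\sim\bar{\mathsf R}_{\mathcal U}$, with $r_{\mathcal U}(v)=\mathsf R_{\mathcal U}(1,v)$.

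For $v\in\mathcal V_d$, the minimizer $\bar{\mathsf R}_{\mathcal U}(1,v)$ is fixed by $P$, so it lies in $\mathcal U_d$. It therefore equals $\bar r(v)$, whatever $\mathcal U$ is. The choices $\mathcal U=\mathcal U_c$ and $\mathcal U=\mathcal U_d$ give the two estimates.

**Part (b).** On $\mathbb R\oplus\mathcal V_c$, put $\bar{\mathsf Y}y=(y,\bar{\mathsf R}_{\mathcal U}y)$. If $r=r_{\mathcal U}$, put $\mathsf Yy=(y,\mathsf R_{\mathcal U}y)$. If $r=\bar r$, take $\mathcal U=\mathcal U_d$ and $\mathsf Y=\bar{\mathsf Y}$. In either case, Lemma 4 gives
$$\mathsf Y^*\mathsf J_0\mathsf Y\sim\bar{\mathsf Y}^*\bar{\mathsf J}_0\bar{\mathsf Y}.$$
At $s=0$, both forms are at least $\|v\|^2/K$ by (H2).

Apply Lemma 7 with $\mathcal Y=\mathbb R$, $y=1$, and $\mathcal Z=\mathcal V_d$ or $\mathcal V_c$. In both cases the barred minimizer lies in $\mathcal V_d$, where the barred form is $\bar J_0(v,\bar r(v))$. So this minimizer is $v^*$, and $\|v^*\|\le C$. The lemma gives both regret bounds and the bound on $\|v^N-v^*\|$.

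At $y^*=(1,v^*)$, the two forms differ by $\langle\Lambda y^*,\mathsf Z\Lambda y^*\rangle=N^{-1}\langle y^*,\mathsf Zy^*\rangle$. This gives the remaining estimate.

**Part (c).** Let $v\in\mathcal V_d$. By (F2), both $E_0x$ and $E_0\bar x$ solve (1) with $\sigma_i=0$, initial states $E_0\xi_i$ and controls $(v,E_0u)$. Hence $E_0\theta=E_0\bar\theta$, and this process depends only on $(v,E_0u)$.

Subtract these equations from the original ones. Since $\sigma_i$ does not depend on $\theta_i$, the remainders $(I-E_0)\theta$ and $(I-E_0)\bar\theta$ depend only on $(I-E_0)u$. The same statements hold for the terminal variables.

The cost coefficients are $\mathcal F^0_T$-measurable, so cross terms have zero expectation. Thus
$$J(v,u)=J^c(v,E_0u)+J^f(u-E_0u),$$
$$\bar J(v,u)=J^c(v,E_0u)+\bar J^f(u-E_0u),$$
with the same functional $J^c$. The costs $J_0$ and $\bar J_0$ split in the same way, with a common first term $J^c_0$.

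Since $E_0\mathcal U_c\subset\mathcal U_d$, every information space splits as $\mathcal U=E_0\mathcal U_c\oplus(I-E_0)\mathcal U$. Each of our response maps therefore has the form
$$r(v)=r^c(v)+\tilde u_r .$$
Here $r^c(v)$ minimizes $J^c(v,\cdot)$ on $E_0\mathcal U_c$, while $E_0\tilde u_r=0$ and $\tilde u_r$ does not depend on $v$.

Consequently both $J_0(v,r(v))$ and $\bar J_0(v,\bar r(v))$ differ from $J^c_0(v,r^c(v))$ by constants. They have the same minimizer.

**Part (d).** We give scalar examples with $T=1$ and $x_0\equiv0$.

*The followers' two exponents.* Let $dx_i=u_i\,dt$, with $\xi_i$ i.i.d. of mean $0$ and variance $1$. Take
$$J_i=\|u_i\|^2+\mathbb E|x_i(1)-x^{(N)}(1)|^2,\qquad J_0=\|v\|^2.$$
The mean field control is $u_i=-\xi_i/2$. With $\mu=1-1/N$, the control $u_i=-\gamma\xi_i$ has cost $\gamma^2+\mu(1-\gamma)^2$. Choosing $\gamma=\mu/(1+\mu)$ instead of $1/2$ gains $1/(4N(2N-1))$. The centralized control $u_i=-(\xi_i-\xi^{(N)})/2$ has cost $\mu/2$, a gain of $1/(4N)$.

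*The leader, deviations in $\mathcal V_d$.* Let $dx_i=v\,dt+v\,dW_i$ with $x_i(0)=1$. Take $J_i=\|u_i\|^2$ and $J_0=\|v\|^2+\mathbb E|x^{(N)}(1)|^2$. For $v\in\mathcal V_d$,
$$J_0=\Big(1+\frac1N\Big)\|v\|^2+\mathbb E\Big(1+\int_0^1v\,dt\Big)^2 .$$
The cost $\bar J_0$ is the same without the $1/N$. Thus $v^*=-1/2$, $v^N=-N/(2N+1)$, and
$$\varepsilon_2=\frac1{4N(2N+1)} .$$
In particular, the hypothesis on $\sigma_i$ in (c) cannot be dropped.

*The leader, deviations in $\mathcal V_c$.* Keep the last costs, take $dx_i=v\,dt$, and take $\xi_i$ as in the first example. Then $v^*=0$ has cost $1/N$, while $v=-\xi^{(N)}/2$ has cost $1/(2N)$. $\square$

## 5. Proof of Theorem 2

### 5.1 Completion of squares

Fix $v\in\mathcal V_d$. Let $(\varphi,\beta)$ be the $\mathbb F^0$-adapted solution of the linear backward equation
$$d\varphi=-(\hat{\mathbf A}^\top\varphi+\mathbf\Pi\mathbf B_0v)\,dt+\beta\,dW_0,\qquad\varphi(T)=0. \tag{5}$$

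For $u\in\mathcal U_c$, put $z=(x_0,x^{(N)})$ and $\hat u=u^{(N)}+R^{-1}Lv$. The drift of $z$ is $\mathbf Az+\mathbf B\hat u+\mathbf B_0v$. The drift of $x_i-x^{(N)}$ is $A(x_i-x^{(N)})+B(u_i-u^{(N)})$. Up to a term depending only on $v$, the average running cost is
$$\frac1N\sum_i\big(|x_i-x^{(N)}|_Q^2+|u_i-u^{(N)}|_R^2\big)+|z|_{\mathbf Q}^2+|\hat u|_R^2 .$$

Apply Itô's formula to
$$\frac1N\sum_i|x_i-x^{(N)}|^2_\Pi+|z|^2_{\mathbf\Pi}+2\varphi^\top z ,$$
whose terminal value is the average terminal cost. The noise is additive, so the second-order terms do not depend on $u$. Up to terms independent of $u$, the drift plus the running cost equals
$$\frac1N\sum_i|u_i-u^{(N)}+k(x_i-x^{(N)})|_R^2+|\hat u+R^{-1}\mathbf B^\top(\mathbf\Pi z+\varphi)|^2_R .$$
This is $\frac1N\sum_i|e_i|_R^2$, where
$$e_i=u_i+k(x_i-x^{(N)})+R^{-1}\big[\mathbf B^\top(\mathbf\Pi z+\varphi)+Lv\big]. \tag{6}$$
The linear feedback defined by $e=0$ produces a control in $\mathcal U_c$. Writing $\|h\|_R^2=\mathbb E\int_0^T|h|_R^2dt$, we conclude that
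$$J(v,u)-\min_{\mathcal U_c}J(v,\cdot)=\frac1N\sum_i\|e_i\|_R^2. \tag{7}$$

The same computation applies to $\bar J$, with $x^{(N)},u^{(N)}$ replaced by $E_0\bar x^{(N)},E_0u^{(N)}$. The cross terms now vanish after applying $E_0$. Setting the squares to zero gives a decentralized control, so
$$\bar r(v)_i=-k\eta_i-R^{-1}\big[\mathbf B^\top(\mathbf\Pi\bar z+\varphi)+Lv\big]. \tag{8}$$
Here $\eta_i=\bar x_i-E_0\bar x^{(N)}$ and $\bar z=(\bar x_0,E_0\bar x^{(N)})$ solve
$$d\eta_i=(A-Bk)\eta_i\,dt+D\,dW_i,\qquad\eta_i(0)=\xi_i-\bar\xi,$$
$$d\bar z=(\hat{\mathbf A}\bar z-\mathbf S\varphi+\mathbf B_0v)\,dt+\mathbf D_0\,dW_0,\qquad\bar z(0)=(\xi_0,\bar\xi). \tag{9}$$
The leader's mean field cost is
$$\bar J_0(v,\bar r(v))=\mathbb E\Big[\int_0^T(|\bar z|^2_{\mathbf Q_0}+|v|^2_{R_0})\,dt+|\bar z(T)|^2_{\mathbf H_0}\Big].$$

### 5.2 Part (a)

In (2), write $X=(\bar z,\psi)$ and $Y=(p,\varphi)$, and set
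$$v=-R_0^{-1}\mathbf B_0^\top(p+\mathbf\Pi\psi).$$
Then (2) consists of (5), (9) and
$$d\psi=(\hat{\mathbf A}\psi-\mathbf Sp)\,dt,\qquad dp=-(\hat{\mathbf A}^\top p+\mathbf Q_0\bar z)\,dt+Z_1\,dW_0,$$
with $\psi(0)=0$ and $p(T)=\mathbf H_0\bar z(T)$.

*An identity.* Consider a solution of these equations on $[t_0,T]$ that satisfies the terminal conditions and $\psi(t_0)=0$. Let $(z',\varphi',v')$ solve (5) and the equation in (9), with $\mathbf D_0=0$ and $z'(t_0)=0$. The drift of $p^\top z'-\psi^\top\varphi'$ is
$$-\bar z^\top\mathbf Q_0z'+p^\top(\mathbf B_0v'-\mathbf S\varphi')+p^\top\mathbf S\varphi'+\psi^\top\mathbf\Pi\mathbf B_0v'=-\bar z^\top\mathbf Q_0z'-v^\top R_0v' .$$
Therefore
$$\mathbb E\Big[\bar z(T)^\top\mathbf H_0z'(T)+\int_{t_0}^T(\bar z^\top\mathbf Q_0z'+v^\top R_0v')\,dt\Big]=0. \tag{10}$$

*The Riccati equation.* We use Radon's linearization. Let the matrices $U,V$ solve
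$$\dot U=\mathcal AU-\mathcal BV,\qquad\dot V=\mathcal QU-\mathcal A^\top V,\qquad U(T)=I,\quad V(T)=\mathcal H .$$
Suppose that $U(t_0)c=0$. Then $(X,Y)=(Uc,Vc)$ solves the noiseless system on $[t_0,T]$, with $\bar z(t_0)=\psi(t_0)=0$.

Take $(z',\varphi',v')=(\bar z,\varphi,v)$ in (10). Since $R_0>0$ and $\mathbf Q_0,\mathbf H_0\ge0$, we get $v=0$. The four linear equations then give, in turn, $\varphi=0$, $\bar z=0$, $p=0$ and $\psi=0$. Hence $c=X(T)=0$.

So $U$ is invertible on $[0,T]$, and $\mathcal P=VU^{-1}$ solves (3).

*The forward–backward system.* Substituting $Y=\mathcal PX$ in the forward equation produces a solution of (2). For any solution, $Y-\mathcal PX$ satisfies a backward equation with drift $-(\mathcal A^\top-\mathcal P\mathcal B)(Y-\mathcal PX)$ and terminal value $0$. It therefore vanishes, which proves uniqueness.

*Identification.* With $t_0=0$, identity (10) says that the derivative of the leader's strictly convex mean field cost vanishes at $v$. Thus $v=v^*$. This control and (8) are the strategies of [1]. $\square$

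### 5.3 Part (b)

*Separating the noise sources.* Let $\Delta_*=I-E_0-\sum_j\Delta_j$. By (F1), the mutually orthogonal projections $E_0,\Delta_1,\dots,\Delta_N,\Delta_*$ preserve $\mathcal U_O$. Moreover, $\Delta_ju_i=0$ if $j\notin O_i$, and otherwise $\Delta_ju_i$ is an arbitrary element of the range of $\Delta_j$.

The coefficients are deterministic and the noise is additive. Hence each projection of $x$ and $e$ depends only on the same projection of $u$. So (7) splits into $N+2$ terms, which can be minimized separately.

The $E_0$ term vanishes when $E_0u=E_0\bar r(v)$, by (6), (8) and (9). The $\Delta_*$ term vanishes when $\Delta_*u=0$, because $\Delta_*$ annihilates $v$, $\varphi$ and every $\xi_i$ and $W_i$.

*The $j$-th term.* Fix $j$, put $\mu=\mu_j<1$, and mark $\Delta_j$-components by a superscript $j$. The states $x^j$ solve the basic model with $v=0$ and controls $u^j$. The only noise is $D\,dW_j$ and the only nonzero initial value is $\xi_j-\bar\xi$, both in the equation of follower $j$.

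Define
$$\dot y=Ay+Fz_1^j+Gz_2^j,\qquad y(0)=0,\qquad \zeta=(z^j,y).$$
By (6),
$$e_i^j=u_i^j+k(x_i^j-y)+C_\sharp\zeta. \tag{11}$$

Call follower $i$ *informed* if $j\in O_i$. An uninformed follower has $u_i^j=0$ and $i\ne j$. Hence $x_i^j=y$ and $e_i^j=C_\sharp\zeta$.

Let $a$ be the average of $e_i^j$ over the informed followers. Averaging (6) over all followers gives
$$(u^j)^{(N)}=\mu C_\sharp\zeta+(1-\mu)a-R^{-1}\mathbf B^\top\mathbf\Pi z^j .$$
Consequently
$$\begin{aligned}d\zeta&=\big[A_\sharp\zeta+B_\sharp(\mu C_\sharp\zeta+(1-\mu)a)\big]dt+\tfrac1NI_\sharp D\,dW_j,\\ \zeta(0)&=\tfrac1NI_\sharp(\xi_j-\bar\xi).\end{aligned}\tag{12}$$
By Jensen's inequality,
$$\frac1N\sum_i\|e_i^j\|_R^2\ \ge\ \mu\|C_\sharp\zeta\|_R^2+(1-\mu)\|a\|_R^2 ,$$
with equality when $e_i^j=a$ for every informed $i$.

Every $a$ in the range of $\Delta_j$ can be realized with equality. Indeed, by (11), the condition $e_i^j=a$ is a linear feedback for the informed followers. The resulting linear SDE has a solution in the range of $\Delta_j$, since its data lie there.

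Itô's formula for $|\zeta|^2_{\Theta_\mu}$ gives
$$\mu\|C_\sharp\zeta\|_R^2+(1-\mu)\|a\|_R^2=\frac{\kappa_j(\mu)}{N^2}+(1-\mu)\|a+R^{-1}B_\sharp^\top\Theta_\mu\zeta\|_R^2 .$$
The minimum is therefore $\kappa_j(\mu_j)/N^2$. It is attained at $a_j=-R^{-1}B_\sharp^\top\Theta_{\mu_j}\zeta_j$, where $\zeta_j$ is the corresponding solution of (12). This process lies in the range of $\Delta_j$. Summing over $j$ gives the formula for $\varepsilon_1(r_O,v)$.

*The optimal response.* For informed $i$, the optimal feedback gives $x_i^j-y=\delta_{ij}\eta_j+h_j$, where
$$\dot h_j=(A-Bk)h_j+B(a_j-C_\sharp\zeta_j),\qquad h_j(0)=0 .$$
Substituting in (11) and adding the components yields
$$r_O(v)_i=\bar r(v)_i+\sum_{j\in O_i}\big(a_j-C_\sharp\zeta_j-kh_j\big). \tag{13}$$

*The mean field response.* For $u=\bar r(v)$, the $E_0$ and $\Delta_*$ terms of (7) vanish. Also $u_i^j=-\delta_{ij}k\eta_j$, so $x_i^j=y+\delta_{ij}\eta_j$. By (11), $e_i^j=C_\sharp\zeta$ for every $i$.

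Thus $\zeta$ solves (12) with $\mu=1$. The same Itô identity shows that the $j$-th term equals $\kappa_j(1)/N^2$. $\square$

### 5.4 Part (c)

Multiply $\zeta$ and $a$ by $N$, and put $e=C_\sharp\zeta$. For every $\mu\in[0,1]$, the Itô identity above gives
$$\kappa_j(\mu)=\min_a\big\{\mu\|e\|_R^2+(1-\mu)\|a\|_R^2\big\},\qquad e=g+\mathsf T(\mu e+(1-\mu)a).$$
Here, with $\Phi$ the transition matrix of $A_\sharp$,
$$g(t)=C_\sharp(t)\Big[\Phi(t,0)I_\sharp(\xi_j-\bar\xi)+\int_0^t\Phi(t,\tau)I_\sharp D\,dW_j(\tau)\Big],$$
$$\mathsf Th(t)=\int_0^tC_\sharp(t)\Phi(t,\tau)B_\sharp h(\tau)\,d\tau .$$
The operator $\mathsf T$ is a Volterra operator with bounded kernel. Hence $\|\mathsf T\|\le C$ and $\|(I-\mu\mathsf T)^{-1}\|\le C$.

The choice $a=0$ gives $\kappa_j(\mu)\le C\mu\|g\|_R^2$.

For $\mu>0$, a minimizer satisfies $\|e\|_R^2\le\kappa_j(\mu)/\mu$. By convexity, it also satisfies $\|\mu e+(1-\mu)a\|_R^2\le\kappa_j(\mu)$. The equation for $e$ then gives $\|g\|_R^2\le C\kappa_j(\mu)/\mu$. Therefore
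$$C^{-1}\mu\|g\|_R^2\le\kappa_j(\mu)\le C\mu\|g\|_R^2 .$$
Since $g$ does not depend on $\mu$ and $\|g\|_R\le C$, the first assertions follow.

Finally, in the Frobenius norm,
$$\|g\|_R^2\ge\int_0^T\!\!\int_0^t\big|R^{1/2}C_\sharp(t)\Phi(t,\tau)I_\sharp D\big|^2d\tau\,dt .$$
The integrand is continuous and independent of $j$ and $N$. At $\tau=t$ it equals $|R^{-1/2}B^\top(\bar\Pi-\Pi)D|^2$. Under (4), the integral is therefore positive. $\square$

## 6. Complements

**Networks.** Suppose that $\theta_i$ also contains a local average $(\mathsf Wx)_i=\sum_jw_{ij}x_j$, replaced by its $E_0$-projection in the mean field game. Assume that the $w_{ij}$ are deterministic, that absolute row and column sums are at most $K$, and that $|w_{ij}|\le\delta$ with $1/N\le\delta\le1$.

Then Theorem 1(a) and (b) hold with $1/N$ replaced by $\delta$. To see this, take $\Lambda=\delta^{1/2}P+(I-P)$ and $\mathsf D=(I-E_0)\mathsf W$. Schur's test gives $\|\mathsf D\|\le K$. The orthogonality argument of Lemma 5, applied to $\mathsf W$ and $\mathsf W^*$, gives $\|\mathsf DP\|^2,\|P\mathsf D\|^2\le K\delta$. Also $(P\mathsf DPh)_i=w_{ii}\Delta_ih_i$, so $\|P\mathsf DP\|\le\delta$. Hence $\mathsf W\sim E_0\mathsf W$, and the rest of the proof is unchanged.

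**Indefinite weights.** In Theorem 1(a) and (b), hypothesis (H2) is used only for the lower bounds required by Lemma 7. The conclusions hold for indefinite weights whenever those bounds hold uniformly in $N$.

**Arbitrary approximate responses.** Like the proof in [1], we define $\varepsilon_2$ for a specified response map. One could instead let the followers choose any $\varepsilon_1$-optimal decentralized response. Corollary 3(3) holds under that reading too. At the least achievable $\varepsilon_1$, the only such response to $v$ is $r_{\mathcal U_d}(v)$.

**The feedback statement of [1].** We make no claim about the feedback equilibrium of [1, Theorem 4.3], which fails as printed. Take the scalar basic model with
$$T=1,\qquad B_1=H_0=\bar\Gamma_0=R_0=R=R_1=1,\qquad \xi_i=1\ \ (i\ge1),$$
and all other data zero. The Riccati system of that theorem has a constant solution, and its other hypotheses hold. The proposed leader control carries a factor $B_0^\top=0$, so it vanishes and costs $1$. The admissible feedback $v=-\bar x/(2-t)$ gives $v\equiv-1/2$ and costs $1/2$ for every $N$.
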